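\documentclass[11pt,english]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{\vspace{-0.85cm} Finding disjoint certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
An algorithm reads a limited number of values of a random oracle in search of a \emph{certificate}, which is a set of at most $k$ points with prescribed values. Suppose that no algorithm finds a certificate from a given family with probability more than $\eta=e^{-\lambda}$. How likely is an algorithm to find $t$ pairwise disjoint ones?

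With no limit on the number of queries, the van den Berg--Kesten--Reimer inequality gives the bound $\eta^t$. For a limited number, Christ, Korten, Malkin, Mazor and Patel recently proved the bound $e^{tk}\eta^t$, which says nothing when $\lambda\le k$. We show that the answer is
\[
\exp\bigl(-\Theta\bigl(\lambda+t\min\{\lambda,\lambda^2/k\}\bigr)\bigr)
\]
for all $t$, $k$ and $\lambda\ge 10\log(2tk)$.

The upper bound comes from an inequality for $t$ different families, which replaces the factor $e^{tk}$ by $e^{tk(1-\eta^{1/k})}$. We also show that a factor $e^{\Omega(tk)}$ is unavoidable, already for $t=2$ and one-bit oracles. The previous lower bound on this factor was $e^{tk^{1-O(\alpha)}}$, for any $\alpha>0$ and large $t$.
\end{abstract}

\section{Introduction}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{MSC2020 Classification: ~ Primary: 60C05 ~ Secondary: 60E15, 68Q17}
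\endgroup

A recurring principle in discrete probability is that several unlikely things are very unlikely to happen together, provided that they happen for separate reasons. Let $X$ be a finite set of \emph{points}. An \emph{oracle} is a collection $R=(R(x))_{x\in X}$ of independent random variables, each taking finitely many values. It is \emph{uniform} if all of them are uniformly distributed on $\{0,1\}^b$, for some $b$. A \emph{certificate} is an assignment of values to a set of points, called its \emph{domain}, and it is \emph{true} if it agrees with $R$. Two certificates are \emph{disjoint} if their domains are. A family of certificates has \emph{width} $k$ if each domain has at most $k$ points. We write $[n]=\{1,\ldots,n\}$, and logarithms are natural unless a base is shown.

The best known form of the principle is the following consequence of the van den Berg--Kesten--Reimer inequality. That inequality was proved for increasing events by van den Berg and Kesten \cite{bk}, and in general by Reimer \cite{reimer}.

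\begin{prop}\label{prop:bkr}
If a family of certificates has a true member with probability $\eta$, then it has $t$ pairwise disjoint true members with probability at most $\eta^t$.
\end{prop}

The inequality has been developed in many ways. There are versions for random sets of fixed size \cite{berg-jonasson} and for infinite spaces \cite{agh}, and for increasing events the equality case and the size of the gap were studied in \cite{cerf-tesio,tesio}. A dual version was used by Kahn, Saks and Smyth \cite{kss} to prove a conjecture of Rudich, and by Smyth \cite{smyth} to prove a conjecture of Tardos.

This paper concerns certificates that may well exist, but are hard to locate. An algorithm reads values of $R$ one at a time, choosing each point in the light of the earlier answers. It \emph{finds} a certificate if the certificate is true and every point of its domain has been read. Given a family $\A$, let $\eta_t(\A,q)$ be the largest probability with which an algorithm making at most $q$ queries finds $t$ pairwise disjoint members of $\A$. Randomised algorithms are allowed, but by averaging they do no better than deterministic ones.

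Proposition~\ref{prop:bkr} says that $\eta_t(\A,q)\le\eta_1(\A,q)^t$ when $q\ge|X|$. For smaller $q$ there are the direct product theorems of query complexity (see, e.g., \cite{nrs,drucker}), but these require the $t$ certificates to lie in $t$ parts of the oracle that are fixed in advance. The general problem was taken up by Christ, Korten, Malkin, Mazor and Patel \cite{ckmmp}. The following \emph{disjoint product lemma} is the main tool in their proof that Merkle trees have optimal verifier complexity among vector commitments in the random oracle model.

\begin{thm}[Christ, Korten, Malkin, Mazor, Patel \cite{ckmmp}]\label{thm:ckmmp}
Let $\A$ be a family of width $k$ on a uniform oracle. Suppose that every algorithm making $q+tk$ queries outputs the domain of a true member of $\A$ with probability at most $\eta$. Then every algorithm making $q$ queries outputs $t$ pairwise disjoint such domains with probability at most $e^{tk}\eta^t$.
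\end{thm}

Here the algorithms need not read the points that they output, which is a minor difference, as $tk$ further queries suffice to read them. It is also shown in \cite{ckmmp} that the factor $e^{tk}$ cannot simply be dropped: for $\alpha\in(0,1]$ and large $t$, there are examples in which a factor $e^{tk^{1-O(\alpha)}}$ is needed. These results leave two questions open. What happens when $\eta\ge e^{-k}$, where Theorem~\ref{thm:ckmmp} gives no information? And is the loss really exponential in $tk$? We answer both, starting with the first.

\begin{thm}\label{thm:main}
Let $t,k$ be positive integers, let $\lambda>0$, and put $\phi=\lambda+t\min\{\lambda,\lambda^2/k\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\A$ has width $k$ and $\eta_1(\A,q)\le e^{-\lambda}$, then $\eta_t(\A,q)\le e^{-\phi/4}$.
\item If $\lambda\ge10\log(2tk)$, then there is a family $\A$ of width $k$ on a uniform oracle such that
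\[
\eta_1(\A,e^{\lambda})\le e^{-\lambda}
\qquad\text{and}\qquad
\eta_t(\A,4tk)\ge e^{-10^6\phi}.
\]
\end{enumerate}
\end{thm}

Since $4tk\le e^\lambda$ in (ii), this determines the optimal exponent up to an absolute constant, which we have not tried to optimise. Informally, when $\lambda\le k$ an algorithm may be able to find about $k/\lambda$ disjoint certificates at the price of one, and no more. The second question is about a finer scale, and the next theorem answers it in the affirmative.

\begin{thm}\label{thm:loss}
Let $t\ge2$ and $k\ge200\log(2tk)$. There is a family $\A$ of width $k$ on a uniform oracle with values in $\{0,1\}$ such that
\[
\eta_t(\A,2tk)\ \ge\ e^{tk/100}\,\eta_1\bigl(\A,e^{k/100}\bigr)^t\ >\ 0.
\]
\end{thm}

The upper bound in Theorem~\ref{thm:main} is a special case of a sharper inequality, in which each of the $t$ certificates comes from its own family.

\begin{thm}\label{thm:multi}
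Let $\A_1,\ldots,\A_t$ be families of widths $k_1,\ldots,k_t\ge1$ on the same oracle, and let $\eta_i=\eta_1(\A_i,q)$. An algorithm making at most $q$ queries finds pairwise disjoint certificates, one from each $\A_i$, with probability at most
\[
\prod_{i=1}^t\eta_i\exp\Bigl(k_i\bigl(1-\eta_i^{1/k_i}\bigr)\Bigr).
\]
\end{thm}

The $i$th factor is $(pe^{1-p})^{k_i}$ with $p=\eta_i^{1/k_i}$. It increases with $\eta_i$, is at most $e^{k_i}\eta_i$, and is less than $1$ whenever $\eta_i<1$. So Theorem~\ref{thm:multi} implies Theorem~\ref{thm:ckmmp}, and it gives exponential decay in $t$ for every $\eta<1$.

To prove Theorem~\ref{thm:multi}, we run the given algorithm and occasionally lie to it about an answer, so that it always believes that it has succeeded. This is the step-by-step coupling that Marton \cite{marton} used to prove concentration of measure (for algorithmic uses of such tampering, see \cite{emm}). A lie spoils at most one of the disjoint certificates, so the information needed to force success can be divided among them.

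For the lower bounds we use an idea familiar from the Fiat--Shamir transformation \cite{fiat-shamir}. The algorithm first commits to a claim about the oracle, and a fresh part of the oracle, labelled by that claim, decides which pieces of the claim each certificate has to check. One true claim then yields many certificates. The difficulty is that the checks must be both unpredictable and disjoint, although no two certificates may use the same random value to coordinate them.

\section{The proofs}

We begin with the upper bound. Let
\[
g(u)=u-1+e^{-u}.
\]
This function is convex and non-negative on $\mathbb{R}$, vanishes at $0$, and increases on $[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We may assume that the algorithm is deterministic, never reads a point twice, and succeeds with probability $P>0$. View it as a decision tree of depth at most $q$. For an internal node $v$, let $\mu_v$ be the distribution of the value read at $v$, and let $va$ be the child corresponding to the answer $a$. Answers of probability zero are ignored. Let $P_v$ be the probability of success given that $v$ is reached. If $v$ is internal and $P_v>0$, then
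\[
\nu_v(a)=\mu_v(a)\,\frac{P_{va}}{P_v}
\]
is a probability distribution. For an edge $e=(v,va)$ with $\nu_v(a)>0$, put
\[
u_e=\log\frac{P_{va}}{P_v}=\log\frac{\nu_v(a)}{\mu_v(a)}
\qquad\text{and}\qquad u_e^+=\max\{u_e,0\}.
\]

Let $\gamma$ be the random path from the root to a leaf whose steps are chosen according to the distributions $\nu_v$. It only visits nodes with $P_v>0$, so it ends at a successful leaf. For each such leaf fix pairwise disjoint certificates, one from each $\A_i$, that have been found there. Let $\gamma_i$ be the set of edges of $\gamma$ on which a point of the $i$th certificate is read. Then $\gamma_1,\ldots,\gamma_t$ are pairwise disjoint and $|\gamma_i|\le k_i$. Write $U_i=\sum_{e\in\gamma_i}u_e^+$.

\begin{claim}\label{claim:simulate}
We have $\eta_i\ge e^{-\E U_i}$ for every $i\in[t]$.
\end{claim}

\begin{proof}
Consider the following randomised algorithm, which walks down the tree from the root. At a node $v$ it reads the point queried at $v$ and obtains a value $y$. With probability $\min\{1,\nu_v(y)/\mu_v(y)\}$ it moves to $vy$, and we call this step \emph{honest}. Otherwise it moves to $va$, where $a$ is chosen with probability proportional to $\max\{\nu_v(a)-\mu_v(a),0\}$. It makes at most $q$ queries.

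The point queried at $v$ has not been read before, so given the past, $y$ has distribution $\mu_v$. Hence an honest step to $va$ has probability $\min\{\mu_v(a),\nu_v(a)\}$. The step is dishonest with probability $\sum_a\max\{\nu_v(a)-\mu_v(a),0\}$, so the total probability of a step along $e=(v,va)$ is $\nu_v(a)$. When this is positive, the probability of an honest step along $e$ can be written as $\nu_v(a)\exp(-u_e^+)$.

Multiplying these probabilities, we see that the algorithm follows a given path $\beta$, and is honest on all the edges of $\beta_i$, with probability
\[
\Prob(\gamma=\beta)\prod_{e\in\beta_i}\exp(-u_e^+).
\]
In that case the $i$th certificate of $\beta$ is true and has been read. Summing over $\beta$ gives $\eta_i\ge\E e^{-U_i}$, and the claim follows from Jensen's inequality.
\end{proof}

\begin{claim}\label{claim:budget}
We have $\E\sum_{e\in\gamma}g(u_e)\le\log(1/P)$.
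\end{claim}

\begin{proof}
The sum $\sum_{e\in\gamma}u_e$ telescopes to $\log(1/P)$. Given that $\gamma$ visits an internal node $v$, the expectation of $\exp(-u_e)-1$ for its next edge $e$ is
\[
\sum_{a:\,\nu_v(a)>0}\mu_v(a)-1\le0.
\]
Summing over $v$, weighted by the probability of visiting $v$, we get $\E\sum_{e\in\gamma}(\exp(-u_e)-1)\le0$.
\end{proof}

Let $\lambda_i=\log(1/\eta_i)$, so that $0\le\lambda_i\le\E U_i$ by Claim~\ref{claim:simulate}. Add zeros to the list $(u_e^+)_{e\in\gamma_i}$ until it has $k_i$ terms. As $g(u)\ge g(u^+)$ and $g(0)=0$, convexity gives $\sum_{e\in\gamma_i}g(u_e)\ge k_i\,g(U_i/k_i)$. The sets $\gamma_i$ are disjoint and $g\ge0$, so by Claim~\ref{claim:budget} and Jensen's inequality,
\begin{equation}\label{eqn:upper}
\log\frac1P\ \ge\ \sum_{i=1}^t k_i\,\E\, g\Bigl(\frac{U_i}{k_i}\Bigr)
\ \ge\ \sum_{i=1}^t k_i\,g\Bigl(\frac{\E U_i}{k_i}\Bigr)
\ \ge\ \sum_{i=1}^t k_i\,g\Bigl(\frac{\lambda_i}{k_i}\Bigr).
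\end{equation}
This is the required bound, since $k_i\,g(\lambda_i/k_i)=\lambda_i-k_i(1-\eta_i^{1/k_i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $0\le u\le1$ we have $g(u)\ge u^2/2-u^3/6\ge u^2/3$. For $u\ge1$, convexity gives $g(u)\ge ug(1)\ge u/3$. Let $P=\eta_t(\A,q)$, which we may assume is positive. By \eqref{eqn:upper} and the monotonicity of $g$,
\[
3\log(1/P)\ge 3tk\,g(\lambda/k)\ge t\min\{\lambda,\lambda^2/k\}.
\]
Also $\log(1/P)\ge\lambda$, because $P\le\eta_1(\A,q)$. Adding the two inequalities gives $4\log(1/P)\ge\phi$.
\end{proof}

The constructions need some preparation. We shall use the following standard estimate (see \cite[Chapter 11]{cover-thomas}). If $H$ is the number of heads among $M$ fair coins and $pM\in\{0,\ldots,M\}$, then
\begin{equation}\label{eqn:binomial}
\Prob(H=pM)\ge\frac{e^{-MD(p)}}{M+1},
\quad\text{where}\quad
D(p)=p\log(2p)+(1-p)\log(2-2p)\le(2p-1)^2.
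\end{equation}
We also need a union bound that counts only the parts of the oracle that an algorithm visits.

\begin{lem}\label{lem:blocks}
Fix the values of the oracle on some set of points, and partition the other points into blocks. Suppose that each block is \emph{lucky} with probability at most $\delta$, where being lucky is determined by the values in that block. Then an algorithm making at most $q$ queries reads a point of a lucky block with probability at most $q\delta$.
\end{lem}

\begin{proof}
Condition on everything that happens before the $j$th query, including the choice of its point. If this point lies in a block that has not been visited, then the values in that block still have their original distribution. So the probability that the $j$th query is the first one to a lucky block is at most $\delta$. Now sum over $j$.
\end{proof}

Next we describe a way of separating certificates that overlap only in pairs. A \emph{proposal} is a sequence $\pi=(C_1,\ldots,C_d)$ of certificates such that no point lies in more than two of their domains. A point that lies in two of them is \emph{shared}. We regard a certificate as a list of statements, one for each point of its domain. Given $\pi$, add the following new independent points to the oracle, and call the set of them the \emph{block of $\pi$}.
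\begin{itemize}
\item For each point $x$ shared by $C_i$ and $C_j$, a point $a_{\pi,x}$ whose value is uniform on $\{i,j\}$.
\item For each $i\in[d]$, a point $b_{\pi,i}$ whose value is a uniform bit.
\end{itemize}
The value of $a_{\pi,x}$ says which of the two certificates is excused from checking $x$. Accordingly, let $\A_{\pi,i}$ consist of all certificates obtained as follows. Choose a set $Y$ of shared points of $C_i$, replace the statement about each $x\in Y$ by the statement $R(a_{\pi,x})=i$, and add the point $b_{\pi,i}$ with either value. The last step ensures that a member of $\A_{\pi,i}$ cannot be found without visiting the block of $\pi$. Each member has one more point than $C_i$.

\begin{lem}\label{lem:share}
Fix the values of the original points.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $C_1,\ldots,C_d$ are all true, then reading their domains and the block of $\pi$ always finds pairwise disjoint members of $\A_{\pi,1},\ldots,\A_{\pi,d}$.
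\item If $C_i$ contains $w$ false statements, then $\A_{\pi,i}$ has a true member with probability at most $2^{-w}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $Y=\{x:R(a_{\pi,x})=i\}$ in the $i$th family. Of the two certificates that shared a point $x$, one now uses $a_{\pi,x}$ and the other uses $x$. For (b), a true member exists only if each of the $w$ points $x$ with a false statement is shared and satisfies $R(a_{\pi,x})=i$.
\end{proof}

\begin{rem}
In the constructions below, each value is uniform on a set whose size is a power of $2$. To obtain a uniform oracle, pad the shorter values with independent random bits, and replace each certificate by all its padded versions. This changes neither the width nor any of the quantities $\eta_t(\A,q)$.
\end{rem}

We can now give the first construction, in which two certificates cost about as much as one.

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
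Let $r=\lfloor(k-1)/2\rfloor$, $m=\lceil t/2\rceil$ and $\rho=27/32$. Note that $m\le2t/3$. Take $m$ disjoint groups of $3r$ fair coins. For each set $Z$ of $2r$ coins from one group, form the proposal $(C_1,C_2)$ in which both certificates state that every coin of $Z$ shows heads. Add the blocks of these proposals to the oracle, and let $\A$ be the union of all the families $\A_{\pi,i}$. Every point has two equally likely values, and $\A$ has width $2r+1\le k$.

Since $3D(2/3)=\log(1/\rho)$, by \eqref{eqn:binomial} a group has at least $2r$ heads with probability at least $\rho^r/(3r+1)$. If it does, then Lemma~\ref{lem:share}(a) lets us find two disjoint members of $\A$ by reading the group and one block. This takes $5r+2\le3k$ queries. Doing so in every group, we obtain
\begin{equation}\label{eqn:two-many}
\eta_t(\A,2tk)\ge\Bigl(\frac{\rho^r}{3r+1}\Bigr)^m\ge\Bigl(\frac{\rho^{2r/3}}{3r+1}\Bigr)^t.
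\end{equation}

To bound $\eta_1$, fix the coins, and let $H_c$ be the number of heads in the $c$th group. Each certificate in a proposal for this group contains at least $2r-H_c$ false statements. Call the block of $\pi$ lucky if $\A_{\pi,1}\cup\A_{\pi,2}$ has a true member. By Lemma~\ref{lem:share}(b), we may apply Lemma~\ref{lem:blocks} with $\delta=2\sum_c2^{H_c-2r}$. As $\E\,2^{H_c-2r}=(3/2)^{3r}4^{-r}=\rho^r$, averaging over the coins gives
\begin{equation}\label{eqn:two-one}
\eta_1(\A,q)\le2mq\rho^r.
\end{equation}

Let $q=e^{k/100}$. Then $q\ge2tk$, so $\eta_1(\A,q)>0$ by \eqref{eqn:two-many}. We have $2m(3r+1)\le2tk$, $r\ge k/2-1$ and $\log(1/\rho)>0.168$. Hence \eqref{eqn:two-many} and \eqref{eqn:two-one} yield
\[
\frac1t\log\frac{\eta_t(\A,2tk)}{\eta_1(\A,q)^t}
\ \ge\ \frac r3\log\frac1\rho-\log(2tk)-\log q
\ \ge\ 0.028k-0.056-0.005k-0.01k\ \ge\ \frac k{100},
\]
where the last step uses $k\ge200$.
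\end{proof}

In the second construction, $d$ certificates profit from the same excess of heads, where $d$ can be of order $k/\lambda$. Each certificate checks a small random sample of the coins, selected by its own random pointers. The samples will overlap. When several pointers select the same coin, we arrange them in a chain: each certificate checks the next pointer in the chain, and only the last one checks the coin. This reduces all overlaps to pairs, which Lemma~\ref{lem:share} can handle.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Note that $\lambda\ge1$ and $e^\lambda\ge9tk$.

Suppose first that $\lambda>k/1000$. Choose $b$ with $e^{-3\lambda}\le2^{-b}\le e^{-2\lambda}$, and take $t$ points with values in $\{0,1\}^b$. Let $\A$ consist of the $t$ one-point certificates that assign the all-zero string. Some member of $\A$ is true with probability at most $te^{-2\lambda}\le e^{-\lambda}$, and all of them are true with probability at least $e^{-3t\lambda}\ge e^{-3000\phi}$. So $\A$ has the required properties.

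From now on $\lambda\le k/1000$. Let $s=\lceil150\lambda\rceil\le151\lambda$, and let $d$ be the largest power of $2$ that is at most $\min\{2t,k/(3s)\}$. Then $d\ge2$. Put
\[
n=ds,\qquad M=dn,\qquad m=\lceil t/d\rceil.
\]
By the choice of $d$, either $d>t$ or $d>k/(6s)$. Therefore
\begin{equation}\label{eqn:parameters}
n\le k/3,\qquad md\le3t,\qquad m\le1+6st/k,\qquad M+1\le2tk\le e^s.
\end{equation}

The oracle consists of $m$ independent copies of the following structure. There are $M$ fair coins, indexed by $[n]\times[d]$, and we call the first coordinate the \emph{row}. For every set $Z\subseteq[n]\times[d]$ of size $M/2+n$, every row $\ell\in[n]$ and every $i\in[d]$, there is a \emph{pointer} $p_{Z,\ell,i}$, whose value is uniform on $[d]$.

For every such $Z$ and every function $f:[n]\times[d]\to[d]$ we define a proposal $\pi(Z,f)=(C_1,\ldots,C_d)$. For each row $\ell$, writing $j=f(\ell,i)$, the certificate $C_i$ contains the following statements.
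\begin{itemize}
\item The pointer $p_{Z,\ell,i}$ has value $j$.
\item If $f(\ell,i')=j$ for some $i'>i$: the pointer $p_{Z,\ell,i'}$ has value $j$, for the least such $i'$.
\item If there is no such $i'$ and $(\ell,j)\in Z$: the coin $(\ell,j)$ shows heads.
\end{itemize}
A coin appears in at most one of the certificates. The pointer $p_{Z,\ell,i'}$ appears in $C_{i'}$ and in at most one other certificate, the one with the largest index $i<i'$ satisfying $f(\ell,i)=f(\ell,i')$. So $\pi(Z,f)$ is a proposal. Add the blocks of all these proposals, and let $\A$ be the union of the families $\A_{\pi,i}$ over all copies. Its width is $2n+1\le k$.

\begin{claim}\label{claim:many}
We have $\eta_t(\A,4tk)\ge e^{-5sm}$.
\end{claim}

\begin{proof}
In each copy, start by reading the coins. Apply \eqref{eqn:binomial} with $p=1/2+1/d$, noting that $4M/d^2=4s$. It shows that there are at least $M/2+n$ heads with probability at least $e^{-4s}/(M+1)\ge e^{-5s}$.

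If this happens, choose a set $Z$ of $M/2+n$ coins showing heads, read its $M$ pointers, and set $f(\ell,i)=R(p_{Z,\ell,i})$. All the certificates of $\pi(Z,f)$ are true. By Lemma~\ref{lem:share}(a), reading its block, which has at most $M+d$ points, finds $d$ pairwise disjoint members of $\A$.

With probability at least $e^{-5sm}$ this works in every copy, and gives $md\ge t$ pairwise disjoint members. By \eqref{eqn:parameters}, the number of queries is at most $4Mm=4n\cdot md\le4tk$.
\end{proof}

\begin{claim}\label{claim:one}
We have $\eta_1(\A,q)\le9tq\,e^{-s/48}$ for every $q\ge1$.
\end{claim}

\begin{proof}
By Hoeffding's inequality, a given copy has at least $M/2+n/2$ heads with probability at most $\exp(-n^2/(2M))=e^{-s/2}$. Fix an outcome of all the coins for which this happens in no copy. Then every set $Z$, in every copy, contains more than $n/2$ coins showing tails.

Fix $Z$ and $i\in[d]$. Say that a row $\ell$ \emph{catches} $i$ if, for $j=R(p_{Z,\ell,i})$, the coin $(\ell,j)$ lies in $Z$ and shows tails, and no pointer $p_{Z,\ell,i'}$ with $i'\ne i$ has value $j$. In that case, for every $f$, the $i$th certificate of $\pi(Z,f)$ contains a false statement in row $\ell$. Indeed, if $f(\ell,i)\ne j$, then its statement about $p_{Z,\ell,i}$ is false. If $f(\ell,i)=j$, then it states either that another pointer in this row has value $j$, or that the coin $(\ell,j)$ shows heads, and both statements are false.

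Let $z_\ell$ be the number of coins of $Z$ in row $\ell$ that show tails. The rows catch $i$ independently, and row $\ell$ does so with probability
\[
\frac{z_\ell}{d}\Bigl(1-\frac1d\Bigr)^{d-1}\ge\frac{z_\ell}{ed}.
\]
So the expected number of rows that catch $i$ is at least $n/(2ed)\ge s/6$. Call $Z$ \emph{weak} if some $i\in[d]$ is caught by at most $s/12$ rows. A sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, by Chernoff's bound. Hence $Z$ is weak with probability at most $de^{-s/48}$.

We apply Lemma~\ref{lem:blocks} twice. First, for each copy and each $Z$, gather the pointers of $Z$ and the blocks of all the proposals $\pi(Z,f)$ into one large block, and call it lucky if $Z$ is weak. The algorithm visits such a lucky block with probability at most $qde^{-s/48}$.

Second, fix all the pointers as well. Call the block of $\pi=\pi(Z,f)$ lucky if $Z$ is not weak and some $\A_{\pi,i}$ has a true member. When $Z$ is not weak, each certificate of $\pi$ contains more than $s/12$ false statements. So by Lemma~\ref{lem:share}(b), the algorithm visits a lucky block of this kind with probability at most $qd\,2^{-s/12}\le qde^{-s/48}$.

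An algorithm that finds a member of $\A_{\pi,i}$ has read the point $b_{\pi,i}$, and thus has visited a lucky block of one of the two kinds. Altogether,
\[
\eta_1(\A,q)\le me^{-s/2}+2qde^{-s/48}\le3qmd\,e^{-s/48}\le9tq\,e^{-s/48}.\qedhere
\]
\end{proof}

Since $9t\le e^\lambda$ and $s/48\ge3\lambda$, Claim~\ref{claim:one} gives $\eta_1(\A,e^\lambda)\le e^{-\lambda}$. By \eqref{eqn:parameters},
\[
5sm\le5s+\frac{30s^2t}{k}\le10^6\Bigl(\lambda+\frac{t\lambda^2}{k}\Bigr)=10^6\phi,
\]
so Claim~\ref{claim:many} gives $\eta_t(\A,4tk)\ge e^{-10^6\phi}$, as required.
\end{proof}

\section{Conclusion}

Our results give the correct exponents up to constant factors. We close with two problems that they do not resolve.

One is to find the least constant $c$ such that $\eta_t(\A,q)\le c^{tk}\eta_1(\A,q)^t$ for all $t$, $k$, $q$ and all families $\A$ of width $k$. Theorem~\ref{thm:multi} gives $c\le e$. Taking $t=2$ and $q=4k$ in the first inequality of \eqref{eqn:two-many} and in \eqref{eqn:two-one}, and letting $k$ grow, gives $c\ge(32/27)^{1/4}$. We doubt that either bound is sharp. In our examples the certificates spend points on coordinating their checks, and the proof of Theorem~\ref{thm:multi} takes no account of this cost.

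The other concerns the scope of Theorem~\ref{thm:main}(ii). Part (i) holds for all $\lambda>0$, but our construction needs $\lambda$ to be at least of order $\log(2tk)$, because an algorithm looking for one certificate can try many proposals. We do not know the optimal exponent for smaller $\lambda$. Moreover, the pointers have $\log_2d$ bits. Splitting them into single bits multiplies the width by at most $\log_2d$, and it would be interesting to know whether a factor of this kind is needed for one-bit oracles.

The algorithm in the proof of Theorem~\ref{thm:loss} makes its queries in only two rounds, first to the coins and then to the blocks. This is the least amount of adaptivity for which there can be any loss.

\begin{prop}
An algorithm that chooses its $q$ queries in advance finds $t$ pairwise disjoint members of $\A$ with probability at most $\eta_1(\A,q)^t$.
\end{prop}

To see this, fix the set $Q$ of queried points, and consider the members of $\A$ whose domains lie in $Q$. The probability that one of them is true is at most $\eta_1(\A,q)$, so the bound follows from Proposition~\ref{prop:bkr}.

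\end{document}
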